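\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\en}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\osc}{osc}
\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{example}{Example}
\allowdisplaybreaks

\title{Optimal tail estimates for correctors of elliptic systems\\ with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elliptic systems with stationary, bounded and coercive random coefficients, on a torus of side $L$ and in the whole space. We show that the gradient and the flux of the corrector, tested against any square integrable function, fluctuate on the central limit scale with Gaussian tails under a Logarithmic Sobolev inequality, and with exponential tails under a Spectral Gap inequality. Either inequality may be formulated with derivatives or with oscillations. On the torus we also treat the weaker inequalities in which the local sensitivities are summed in $\ell^q$. We obtain corrector estimates with optimal exponents for every $q>1$, and show that they fail for $q=1$.
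\end{abstract}

\section{Introduction}

Consider the elliptic system
\[
-\nabla\cdot\big(A(x/\ep)\nabla u_\ep\big)=f
\]
with a stationary and ergodic random coefficient field $A$. By the work of Kozlov \cite{K} and of Papanicolaou and Varadhan \cite{PV}, it homogenizes as $\ep\to0$. The limit is described by the {\it corrector} $\phi$, which solves $-\nabla\cdot A(\nabla\phi+e)=0$, and the homogenized coefficient is the average of the flux $A(\nabla\phi+e)$. In computations this average is taken over a torus of side $L$, and is then a random quantity. One wants to know both the size and the tails of the fluctuations of such averages.

Functional inequalities entered the subject with Naddaf and Spencer \cite{NS}. For scalar equations they led to the optimal variance estimate of Gloria and Otto \cite{GO1} and to the annealed estimates of Marahrens and Otto \cite{MO}. Our starting point is the paper of Bella and Otto \cite{BO} on systems on the torus. They bound all moments of $\nabla\phi$ uniformly in $L$ in two situations. In the first, $A$ is H\"older continuous and satisfies a Logarithmic Sobolev inequality (LSI) with derivatives. In the second, $A$ satisfies a Spectral Gap inequality (SG) with an $\ell^q$-norm of oscillations, where $q<2$ has to be large enough in terms of the ellipticity. In the first situation, and in the second for $q=2$, they deduce that the homogenized coefficient has variance $O(L^{-d})$.

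Stochastic integrability has since been improved considerably. Following Armstrong and Smart \cite{AS}, Gloria, Neukamm and Otto \cite{GNO1} developed a large-scale regularity theory in $\R^d$. Under LSI its minimal radius has the optimal tail $\exp(-cr^d)$. For smooth averages of $\nabla\phi$ on the central limit scale, they obtain in \cite[Theorems 1 and 4]{GNO2} tails $\exp(-ct^s)$ with $s=1$ under LSI with derivatives and $s=\frac23$ under LSI with oscillations, and they point out that $s=2$ is expected. For a finite range of dependence, every $s<2$ was reached by Armstrong, Kuusi and Mourrat \cite{AKM} and by Gloria and Otto \cite{GO2}. A refinement by Gloria and Otto, described in \cite[Section 1.1]{GQ}, misses $s=2$ by a power of a logarithm. Estimates which are sharp in both scale and tail are due to Fischer and Otto \cite{FO} for very slowly decaying correlations, and to Armstrong and Kuusi \cite{AK} for a class of local functions of Gaussian fields. We claim no priority for smooth averages in these classes. The works \cite{AKM,AK,GO2} require pointwise ellipticity. General square integrable test functions can be treated, with weaker stochastic integrability, by annealed Meyers estimates \cite{DO,JO,GQ}.

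We prove that nothing is lost in passing from the coefficients to the corrector. Theorem \ref{thm1} gives $s=2$ under LSI and $s=1$ under SG. It holds for both forms of these inequalities, for all square integrable test functions, on the torus and in $\R^d$. As in \cite{BO}, the coefficients need only be coercive in the integral sense and need not be symmetric; we assume no smoothness. Theorem \ref{thm2} extends the second theorem of \cite{BO} to all $q>1$ and replaces both of its conclusions by tail estimates. Theorem \ref{thm3} shows that the range of $q$ and the exponents are optimal. We do not treat general fields with a finite range of dependence, although local functions of independent variables are covered.

The results are stated in Section \ref{sec:set}. Section \ref{sec:ing} lists the ingredients for Theorem \ref{thm1}, and Section \ref{sec:pf1} contains the proofs. Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:pf2} and \ref{sec:pf3}, and an $L^p$-version of SG and LSI in Section \ref{sec:lp}.

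{\bf Notation.} The dimension is $d\ge2$ and the number of equations is $n\ge1$. For $L\in\mathbb N$ let $\T=\R^d/L\Z^d$ and $Z=\Z^d/L\Z^d$; for $L=\infty$ let $\T=\R^d$ and $Z=\Z^d$. Distances and balls $B_r(x)$, $B_r=B_r(0)$ are those of $\T$. For $x\in Z$ put $Q_x=x+[-\frac12,\frac12)^d$, and identify functions on $Z$ with functions that are constant on these cells. For a field $f$ we write
\[
|f|_x=\|f\|_{L^2(Q_x)},\qquad \|f\|_r=\Big(\sum_{x\in Z}|f|_x^r\Big)^{1/r},
\]
so $\|f\|_2$ is the $L^2$-norm. Expectation and probability are denoted by $\en\cdot$ and $\Pb$, and $[\zeta]_p=\en{|\zeta|^p}^{1/p}$. We use freely that $\en{\exp(|\zeta|^s/C)}\le2$ is equivalent, up to the constants, to $[\zeta]_p\le Cp^{1/s}$ for all $p\ge2$. Constants $c$, $C$ and those in $\lesssim$ depend only on $d,n,\lambda,\rho,q$ and on fixed auxiliary exponents and constants. They never depend on $L$, on the moment $p$, or on the test function.

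\section{Setting and the main results}\label{sec:set}

\begin{definition*}[\sc Space of coefficient fields]
Fix $\lambda\in(0,1)$. Let $\Omega$ be the set of measurable fields $A$ on $\T$, with values in the linear maps of $\R^{n\times d}$, such that $|A|\le1$ and
\begin{equation}\label{coer}
\int\nabla\varphi\cdot A\nabla\varphi\ge\lambda\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in H^1(\T;\R^n).
\end{equation}
It carries the Borel $\sigma$-algebra of $L^1_{loc}$. An ensemble is a probability measure on $\Omega$. We call it stationary if it is invariant under shifts by $\Z^d$.
\end{definition*}

\begin{definition*}[\sc Corrector and homogenized coefficient]
Fix $e\in\R^{n\times d}$ with $|e|=1$. For $L<\infty$, $\phi$ is the periodic mean-free solution of $-\nabla\cdot A(\nabla\phi+e)=0$, and $A_{hom}e=L^{-d}\int A(\nabla\phi+e)$. For $L=\infty$, $\nabla\phi$ is the usual stationary corrector gradient, that is, the weak limit in $L^2_{loc}(\R^d;L^2(\Omega))$, as $m\to0$, of the gradients of the solutions of
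\begin{equation}\label{mass}
m^2\phi_m-\nabla\cdot A(\nabla\phi_m+e)=0.
\end{equation}
We write $\xi_A=\nabla\phi+e$ and $X_A=(\xi_A,A\xi_A)$. For deterministic $g=(g_1,g_2)$ we set
\[
F_g(A)=\int g\cdot X_A=\int g_1\cdot(\nabla\phi+e)+g_2\cdot A(\nabla\phi+e).
\]
\end{definition*}

\begin{definition*}[\sc Functional inequalities]
For $z\in Z$, the sensitivity $\partial_z\zeta$ of a random variable $\zeta$ is either the oscillation
\[
\osc_z\zeta(A)=\sup\{\zeta(A')-\zeta(A''):\ A',A''\in\Omega,\ A'=A''=A\text{ outside }B_{\sqrt d}(z)\},
\]
or the local norm $\int_{B_{\sqrt d}(z)}|\partial\zeta/\partial A|$ of the derivative. For $q\in[1,2]$ let $\|\partial\zeta\|_q=(\sum_z(\partial_z\zeta)^q)^{1/q}$. We consider the following inequalities, with some $\rho>0$:
\begin{align}
\en{(\zeta-\en\zeta)^2}&\le\rho^{-1}\en{\|\partial\zeta\|_q^2},\tag{SG$_q$}\\
\en{\zeta^2\log\zeta^2}-\en{\zeta^2}\log\en{\zeta^2}&\le\rho^{-1}\en{\|\partial\zeta\|_q^2}.\tag{LSI$_q$}
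\end{align}
We put $s=1$ if {\rm(SG$_q$)} is assumed and $s=2$ if {\rm(LSI$_q$)} is assumed.
\end{definition*}

The inequalities are required for {\it admissible} $\zeta$. For $L<\infty$ this means bounded, measurable, Lipschitz with respect to the $L^\infty$-norm and, in the derivative form, Fr\'echet differentiable with derivative in $L^1$. For $L=\infty$ it means bounded, measurable and, in the derivative form, differentiable with respect to compactly supported perturbations. If $\|\partial\zeta\|_q$ is not measurable, we use outer expectations.

Both inequalities become weaker as $q$ decreases. The LSI assumed in \cite[Theorem 1]{BO} implies (LSI$_2$) with derivatives (a non-integer $L$ is removed by rescaling). The assumption of \cite[Theorem 2]{BO} is (SG$_q$) with oscillations.

\begin{theorem}\label{thm1}
Let $L\in\mathbb N\cup\{\infty\}$. Suppose that the ensemble is stationary and satisfies {\rm(SG$_2$)} or {\rm(LSI$_2$)}, with oscillations or with derivatives. Then for every $g\in L^2(\T)\setminus\{0\}$, compactly supported if $L=\infty$,
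\begin{equation}\label{main1}
\en{\exp\Big(\frac{|F_g-\en{F_g}|^s}{C\,\|g\|_2^s}\Big)}\le2,\qquad C=C(d,n,\lambda,\rho).
\end{equation}
\end{theorem}

\begin{example}[Independent cells]
Let $A$ be a stationary function of i.i.d.\ variables indexed by $Z$, the variable with index $z$ affecting $A$ only in $B_{\sqrt d}(z)$. Product measures satisfy LSI with oscillations \cite{MO}, so Theorem \ref{thm1} applies with $s=2$. After a change of the unit of length, this includes random checkerboards and Poisson inclusions of bounded size.
\end{example}

\begin{remark}
By telescoping over dyadic balls, $\int_{B_1(x)}\phi-\int_{B_1}\phi=\int g_1\cdot\nabla\phi$, where $\|g_1\|_2^2\lesssim\log(2+|x|)$ for $d=2$ and $\|g_1\|_2\lesssim1$ for $d\ge3$. Under LSI these increments therefore have Gaussian tails on the scale of the Gaussian free field. For $d=2$, \cite[Corollary 2]{GO2} gives $s<2$.
\end{remark}

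The proof does not apply the functional inequality to $F_g$. The sensitivity of $F_g$ is a product of two gradients and is much larger than usual on rare events, which causes the loss in \cite{GNO2}. Instead we enclose $F_g$ between two random variables $F^\pm$, defined by convex minimization problems in which the relation between field and flux may be violated at a price. Up to controlled errors, $F^-\le F_g\le F^+$, the expectation of $F^+-F^-$ is small, and {\it the sensitivities of $F^\pm$ are bounded in terms of $F^+-F^-$}. The functional inequality then closes on itself. This is in the spirit of the convex distance and infimum convolution methods \cite{T,BGL}. Minimization over pairs of gradients and divergence-free fields is familiar from \cite{AM}.

For the next result recall the hole-filling estimate \cite[Section 6, Step 4]{BO}. There is $\alpha=\alpha(d,\lambda)\in(0,d)$ such that, for $r\le R\le L/2$,
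\begin{equation}\label{hole}
\int_{B_r}|\nabla u|^2\lesssim\Big(\frac rR\Big)^\alpha\int_{B_R}|\nabla u|^2\qquad\text{if }\nabla\cdot A\nabla u=0\text{ in }B_R.
\end{equation}
For $d=2$, $n=1$ and symmetric $\lambda\le A\le1$ one can take $\alpha=2\sqrt\lambda$ \cite{PS}.

\begin{theorem}\label{thm2}
Let $L<\infty$, $q\in(1,2]$ and $\beta=d(1-\frac1q)$. Suppose that the ensemble is stationary and satisfies {\rm(SG$_q$)} or {\rm(LSI$_q$)}, in either form.
\begin{itemize}
\item[(i)] There is a random $r_*\in[1,L]$ such that $\int_{B_R}|\nabla\phi+e|^2\le CR^d$ for all $R\ge r_*$, and $\en{\exp(r_*^{s\beta}/C)}\le2$.
\item[(ii)] If $\alpha\in(0,d)$ is any exponent for which \eqref{hole} holds almost surely with a deterministic constant, then
\[
\en{\exp\Big(\frac1C\Big(\int_{B_{\sqrt d}}|\nabla\phi+e|^2\Big)^{\frac{s\beta}{d-\alpha}}\Big)}\le2.
\]
\item[(iii)] For $|e_0|\le1$ and all $t>0$,
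\[
\Pb\big(|e_0\cdot A_{hom}e-\en{e_0\cdot A_{hom}e}|>t\big)\le2\exp\big(-(tL^\beta)^s/C\big).
\]
\item[(iv)] If $R\ge1$, $g$ is supported in $B_R$ and $\|g\|_2\le R^{-d/2}$, then for $0<t\le1$
\[
\Pb\big(|F_g-\en{F_g}|>t\big)\le2\exp\big(-(tR^\beta)^s/C\big).
\]
\end{itemize}
\end{theorem}

For (LSI$_2$), parts (i) and (ii) are the periodic counterparts of bounds that follow from \cite{GNO1}. If $A$ is also H\"older continuous, (ii) and the Schauder estimate give $[\nabla\phi(0)+e]_p\lesssim p^{(d-\alpha)/(2d)}$, in place of the bound $Ce^{Cp}$ of \cite[Theorem 1]{BO}.

\begin{theorem}\label{thm3}
Let $n=1$, $2\le L<\infty$, $q\in[1,2]$, $\beta=d(1-\frac1q)$, and let $A^*$ be a symmetric field with $\lambda\le A^*\le1$. Consider {\rm(SG$_q$)} in either form, or {\rm(LSI$_q$)} with derivatives. There is a stationary ensemble of symmetric fields $\lambda\le A\le1$ which satisfies this inequality with $\rho=\rho(d)$, and for which
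\begin{equation}\label{lower}
\Pb(A=\mathrm{Id})\ge\tfrac12,\qquad\Pb(A=A^*)\ge L^{-C}\exp(-CL^{s\beta}).
\end{equation}
For these inequalities it follows that:
\begin{itemize}
\item[(a)] For $q>1$, neither $s$ nor $\beta$ can be increased in Theorem \ref{thm2}(i) and (iii).
\item[(b)] For $q>1$, $d=2$ and $\alpha=2\sqrt\lambda$, the exponent in Theorem \ref{thm2}(ii) cannot be increased.
\item[(c)] For $q=1$ and large $p$, the $p$-th moment of $\int_{B_{\sqrt d}}|\nabla\phi+e|^2$ is not bounded uniformly in $L$. For {\rm(SG$_1$)} this remains true among ensembles invariant under all shifts in $\R^d$.
\end{itemize}
\end{theorem}

Thus the moment bound of \cite[Theorem 2]{BO} holds exactly for $q>1$. We do not prove optimality of (ii) for $d\ge3$, nor optimality for (LSI$_q$) with oscillations when $q<2$.

\section{The main ingredients in the proof of Theorem \ref{thm1}}\label{sec:ing}

We take $L<\infty$ here; the whole space is treated at the end of Section \ref{sec:pf1}. None of the statements of this section uses stationarity. The first is a variant of \cite{AiS,DG}.

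\begin{lemma}\label{lp}
Assume {\rm(SG$_q$)} or {\rm(LSI$_q$)}. If $\zeta$ is admissible and $\osc_z\zeta\le H$ for all $z$ and $A$, then for $p\ge2$
\[
[\zeta-\en\zeta]_p\lesssim p^{1/s}\big[\|\partial\zeta\|_q\big]_p+pH.
\]
\end{lemma}

For $f\in L^2$ let $T_Af$ be the gradient of the periodic function determined by $\nabla\cdot(AT_Af-f)=0$. Then $\|T_Af\|_2\le\lambda^{-1}\|f\|_2$, $T_A^*=T_{A^t}$ and $\nabla\phi=-T_A(Ae)$. Call $X=(\xi,j)$ a {\it pair} if $\xi-e$ is the gradient of a periodic function and $\nabla\cdot j=0$. For each $f$ there is exactly one pair with $A\xi-j=f$, namely
\[
X_A(f)=X_A+S_Af,\qquad S_Af=(T_Af,\,AT_Af-f).
\]
Let $A'=A+B\in\Omega$, and write $X_A(f)=(\xi,j)$ and $X_{A'}(f)=(\xi',j')$. By uniqueness,
\begin{equation}\label{res}
X_{A'}(f)=X_A(f-B\xi'),\qquad\xi'=\xi-T_{A'}B\xi,\qquad T_{A'}=T_A-T_{A'}BT_A.
\end{equation}

Fix a sequence of scalar functions $\psi_k\in C_c^\infty(B_1)$, dense in $L^2(B_1)$, with $\int\psi_1=1$. The next lemma is a form of the compactness step in \cite[Section 6, Step 7]{BO}.

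\begin{lemma}\label{cac}
For every $\ep>0$ there is $N$ such that, for $w=T_Af$, $R\le L/2$ and $x\in\T$,
\[
\int_{B_{R/2}(x)}|w|^2\le\ep\int_{B_R(x)}|w|^2+\frac N{R^d}\sum_{k\le N}\Big|\int\psi_k\Big(\frac{\cdot-x}R\Big)w\Big|^2+C\int_{B_R(x)}|f|^2.
\]
\end{lemma}

Let $M$ be the Hardy--Littlewood maximal operator on $Z$. A positive function $\theta$ is an $A_1$-weight with constant $C_0$ if $M\theta\le C_0\theta$.

\begin{lemma}[Weighted Meyers estimate]\label{mey}
Given $C_0$, there is $K_*=K_*(d,n,\lambda,C_0)>4$ such that for all $A_1$-weights $\theta$ with constant $C_0$ and all $A\in\Omega$
\[
\|\theta^{2/K_*}T_Af\|_r\lesssim\|\theta^{2/K_*}f\|_r\qquad\text{for }r=2\text{ and for }\tfrac1r=\tfrac12+\tfrac1{K_*}.
\]
\end{lemma}

For the remaining statements let $q\in(1,2]$, $q'=q/(q-1)$, and fix exponents
\[
2<K<\infty,\qquad2\le b<\infty,\qquad\frac1K+\frac1b=\frac1q,\qquad a=\frac b{b-1}\in(1,2].
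\]
Let $\omega:Z\to(0,\infty)$ satisfy $\omega_x\lesssim\omega_y$ for neighbouring $x,y$. Let $\kappa=\kappa(A)$ be the smallest number $\ge1$ with
\[
\|\omega T_Af\|_r\le\kappa\|\omega f\|_r\qquad\text{for all }f\text{ and }r\in\{a,2\}.
\]
The following square summability is a weighted version of an idea from \cite{CGO}.

\begin{lemma}\label{hs}
Let $G_{xy}=\delta_{xy}+\frac{\omega_x}{\omega_y}\|1_{Q_x}T_A1_{Q_y}\|_{L^2\to L^2}$. Then
\[
\sup_x\sum_yG_{xy}^2+\sup_y\sum_xG_{xy}^2\lesssim\kappa^2.
\]
\end{lemma}

The core of the paper is the following deterministic statement.

\begin{lemma}[Envelope]\label{env}
Let $\Pi=\|\omega X_A\|_K^K$ and $V=\kappa^b\|g/\omega\|_b^b$. There are an admissible $F^+$ and a constant $C_1$ such that, on all of $\Omega$ and for both notions of sensitivity,
\begin{gather}
F_g-C_1V\le F^+\le F_g+\Pi,\label{env1}\\
\osc_zF^+\le C,\qquad\|\partial F^+\|_q^q\lesssim\kappa^{K+b}\,(F^+-F_g+C_1V).\label{env2}
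\end{gather}
\end{lemma}

\begin{prop}\label{conc}
Assume {\rm(SG$_q$)} or {\rm(LSI$_q$)}, and let $\mu=(K+b)/(q-1)$. Then for $p\ge2$
\[
[F_g-\en{F_g}]_p\lesssim p^{1/s}\,[\kappa^\mu]_p\,\|g/\omega\|_b\,\en{\|\omega\xi_A\|_K^K}^{1/K}.
\]
\end{prop}

The point is that the moment of $\xi_A$ on the right does not depend on $p$.

\section{Proofs for Theorem \ref{thm1}}\label{sec:pf1}

\begin{proof}[Proof of Lemma \ref{cac}]
By scaling let $R=1$ and $x=0$. Write $w=\nabla v$ and $\bar v=\int\psi_1v$. Caccioppoli's inequality, which only needs \eqref{coer}, bounds the left-hand side by $C\int_{B_1}(|v-\bar v|^2+|f|^2)$. It remains to see that for large $N$ all $v\in H^1(B_1)$ satisfy
\[
\int_{B_1}|v-\bar v|^2\le\ep\int_{B_1}|\nabla v|^2+N\sum_{k\le N}\Big|\int\psi_k\nabla v\Big|^2.
\]
Otherwise there are counterexamples $v_N$ with $\bar v_N=0$ and $\int_{B_1}|\nabla v_N|^2=1$. The left-hand side is bounded by Poincar\'e's inequality, so $\nabla v_N\rightharpoonup0$. Then $v_N\to0$ in $L^2$ by Rellich's theorem, which contradicts $\int_{B_1}|v_N|^2>\ep$.
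\end{proof}

\begin{proof}[Proof of Lemma \ref{mey}]
We use that the maximal operator and Calder\'on--Zygmund operators are bounded on $L^r(w)$, $1<r<\infty$, for $A_1$-weights $w$, with bounds depending on $w$ only through its $A_1$-constant \cite[Chapter 7]{D}.

Let $\Gamma$ be the orthogonal projection onto gradients. It is a Calder\'on--Zygmund operator, uniformly in $L$ by scaling. Let $P$ denote averaging over cells. The gradient bound for the kernel gives $\|1_{Q_x}(\Gamma-P\Gamma P)1_{Q_y}\|\lesssim(1+|x-y|)^{-d-1}$. Hence
\[
|\Gamma f|_x\le\int_{Q_x}|\Gamma Pf|+C\,M(y\mapsto|f|_y)(x).
\]
Since $\theta$ and $\theta^{2/3}$ are $A_1$-weights, $\Gamma$ is bounded for the norms $\|\theta^{1/2}\cdot\|_2$ and $\|\theta^{1/2}\cdot\|_{4/3}$. So is $N_A=\Gamma(1-\lambda A)\Gamma$. On $L^2$, \eqref{coer} gives $\|N_A\|\le(1-\lambda^2)^{1/2}$.

We interpolate with change of weight between $L^2$ and either of these spaces, with parameter $4/K_*$. This yields the two norms in the statement, and in them $\|N_A\|\le(1-\lambda^2)^{\frac12-\frac2{K_*}}C^{\frac4{K_*}}<1$ for large $K_*$. Finally, $T_A=\lambda\sum_{k\ge0}N_A^k\Gamma$.
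\end{proof}

\begin{proof}[Proof of Lemma \ref{hs}]
Since $G_{xy}\le1+\kappa$, we may assume $L\ge2\sqrt d$. Replacing $(A,\omega)$ by $(A^t,1/\omega)$ transposes $G$ and preserves the weighted $L^2$ operator norm, so it suffices to bound the first term. For a finite set $I\subset Z$ let $\mathcal H=\sup_x\sum_{y\in I}(G_{xy}-\delta_{xy})^2<\infty$.

Fix $x$, and for $y\in I$ take $f_y$ supported in $Q_y$ with $\|\omega f_y\|_2=1$. Apply Lemma \ref{cac} to $T_Af_y$ on $B_{\sqrt d}(x)$, multiply by $\omega_x^2$ and sum over $y$. The first and the last term contribute at most $C\ep\mathcal H+C$. For each test field $\psi$ in the middle term,
\[
\omega_x^2\sum_y\Big|\int\psi\cdot T_Af_y\Big|^2\le\omega_x^2\|\omega^{-1}T_A^*\psi\|_2^2\le\kappa^2\omega_x^2\|\psi/\omega\|_2^2\lesssim\kappa^2\|\psi\|_2^2.
\]
Taking the supremum over the $f_y$ and $x$ gives $\mathcal H\le C\ep\mathcal H+C_\ep\kappa^2$. Choose $\ep$ small.
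\end{proof}

\begin{proof}[Proof of Lemma \ref{env}]
Let $\Psi(\sigma,t)=\log\frac12(e^\sigma+e^t)$. This function is convex and increasing, and $\frac12(\sigma+t)\le\Psi\le\max\{\sigma,t\}$. We define
\[
J_A(f)=\int g\cdot X_A(f)+\sum_{x\in Z}\Psi\big(|\omega f|_x^a,\ |\omega X_A(f)|_x^K\big),\qquad F^+(A)=\min_fJ_A(f).
\]

\step1 Proof of \eqref{env1}. The choice $f=0$ gives the upper bound. Since $\|\omega S_Af\|_a\lesssim\kappa\|\omega f\|_a$, the inequalities of H\"older and Young give $|\int g\cdot S_Af|\le C_1V+\frac14\|\omega f\|_a^a$. Hence
\[
J_A(f)\ge F_g-C_1V+\tfrac14\big(\|\omega f\|_a^a+\|\omega X_A(f)\|_K^K\big).
\]
This is the lower bound. It also shows that the convex continuous functional $J_A$ has a minimizer. The function $F^+$ is bounded, and it is measurable as an infimum over a countable dense set of $f$.

From now on $f$ denotes a minimizer and $X=(\xi,j)=X_A(f)$. We put
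\[
u_x=|\omega X|_x,\qquad w_x=|\omega f|_x,\qquad v_x=\max\{w_x^{a-1},1_{\{u_x>1\}}\}.
\]
Since $v_x^b\le w_x^a+u_x^K$, we have
\begin{equation}\label{uv}
\|u\|_K^K+\|v\|_b^b\le8(F^+-F_g+C_1V).
\end{equation}

\step2 The uniform bound on the oscillation. We may view $F^+$ as a minimum over all pairs $(\tilde\xi,\tilde j)$. Then $A$ enters only through the numbers $\sigma=|\omega(A\tilde\xi-\tilde j)|_x^a$. With $t=|\omega(\tilde\xi,\tilde j)|_x^K$, and because $a<K$,
\begin{equation}\label{st}
\sigma\le2t^{a/K}\le\tfrac12t+C.
\end{equation}
Therefore $0\le\Psi(\sigma,t)-\Psi(0,t)\le\log(1+e^{\sigma-t})\le C$. Only boundedly many cells meet $B_{\sqrt d}(z)$, so $\osc_zF^+\le C$.

\step3 The Euler--Lagrange equation. Let $\pi_x=\partial_\sigma\Psi(w_x^a,u_x^K)\in(0,1)$; the other partial derivative is $1-\pi_x$. By \eqref{st} we have $1-\pi_x\gtrsim1$ for all $x$. Moreover $\pi_x\ge(1+e)^{-1}$ if $u_x\le1$, where $e$ is here Euler's number. On $Q_x$ define
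\[
\eta=a\pi_x\omega_x^2w_x^{a-2}f,\qquad\Sigma=g+K(1-\pi_x)\omega_x^2u_x^{K-2}X,
\]
with $\eta=0$ if $w_x=0$. Then $|\eta/\omega|_x\le2v_x$, and minimality means that
\begin{equation}\label{EL}
\int\Sigma\cdot S_A\tilde f=-\int\eta\cdot\tilde f\qquad\text{for all }\tilde f.
\end{equation}

Now let $A'=A+B\in\Omega$. Put $Y=X_{A'}(f)-X$ and $h=T_{A'}^*B^t\eta$. By \eqref{res},
\begin{equation}\label{Yh}
Y=-S_AB(\xi-T_{A'}B\xi),\qquad h=T_A^*B^t(\eta-h).
\end{equation}
With $y_x=|\omega Y|_x$ and $k_x=|h/\omega|_x$, the next two steps prove
\begin{multline}\label{taylor}
\Big|F^+(A')-F^+(A)-\int\eta\cdot B\xi\Big|\\
\lesssim\|B^t\eta\|_2\|B\xi\|_2+\sum_x\big(u_x^{K-2}y_x^2+y_x^K+v_x^{b-2}k_x^2+k_x^b\big).
\end{multline}

\step4 The upper bound in \eqref{taylor}. We use $F^+(A')\le J_{A'}(f)$. Consider the function $U\mapsto\Psi(w_x^a,|U|^K)$ on the Hilbert space $L^2(Q_x)$. We claim that its first order Taylor remainder at $\omega X$, with increment $\omega Y$, is $\lesssim u_x^{K-2}y_x^2+y_x^K$.

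If $y_x>u_x/2$, the remainder is $\lesssim y_x^K$, because $0\le\partial_t\Psi\le1$. If $y_x\le u_x/2$, then $u_x/2\le|U|\le2u_x$ along the segment. With $t=|U|^K$ we thus have $w_x^a\le8t^{a/K}\le t/2+C$ there. As $\partial_t^2\Psi(\sigma,t)\le e^{\sigma-t}$, the Hessian is $\lesssim|U|^{K-2}(1+te^{-t/2})\lesssim u_x^{K-2}$. This proves the claim.

Summing over $x$,
\[
J_{A'}(f)-J_A(f)\le\int\Sigma\cdot Y+C\sum_x(u_x^{K-2}y_x^2+y_x^K).
\]
By \eqref{EL} and \eqref{Yh}, $\int\Sigma\cdot Y=\int\eta\cdot B\xi-\int B^t\eta\cdot T_{A'}B\xi$. The last integral is at most $\lambda^{-1}\|B^t\eta\|_2\|B\xi\|_2$ in absolute value.

\step5 The lower bound in \eqref{taylor}. Let $f'$ be arbitrary, $X'=(\xi',j')=X_{A'}(f')$ and $\delta_x=|\omega(f'-f)|_x$. We bound $\Psi$ from below by its tangent plane at $(w_x^a,u_x^K)$, and then use the uniform convexity of $|\cdot|^a$ and $|\cdot|^K$ on a Hilbert space. This gives
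\begin{gather*}
J_{A'}(f')-J_A(f)\ge\int\Sigma\cdot(X'-X)+\int\eta\cdot(f'-f)+c\sum_xR_x,\\
R_x=\pi_x(w_x+\delta_x)^{a-2}\delta_x^2+u_x^{K-2}|\omega(X'-X)|_x^2.
\end{gather*}
By \eqref{res}, $X'-X=S_A(f'-f-B\xi')$. So by \eqref{EL} the two integrals add up to $\int\eta\cdot B\xi'$. Since $\xi'=\xi-T_{A'}B\xi+T_{A'}(f'-f)$,
\[
\int\eta\cdot B\xi'=\int\eta\cdot B\xi-\int B^t\eta\cdot T_{A'}B\xi+\int h\cdot(f'-f).
\]
The middle term is estimated as in Step 4. We absorb the last term cell by cell.

If $u_x\le1$, then $\pi_x\gtrsim1$. Distinguishing the cases $\delta_x\le w_x$ and $\delta_x>w_x$, Young's inequality gives
\[
\Big|\int_{Q_x}h\cdot(f'-f)\Big|-cR_x\le k_x\delta_x-c'(w_x+\delta_x)^{a-2}\delta_x^2\lesssim w_x^{2-a}k_x^2+k_x^b.
\]
Here $w_x^{2-a}\le v_x^{b-2}$, because $(a-1)(b-2)=2-a$.

If $u_x>1$, then $v_x\ge1$ and $R_x\ge|\omega(X'-X)|_x^2$. From $f'-f=A'(\xi'-\xi)-(j'-j)+B\xi$ we obtain
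\[
\Big|\int_{Q_x}h\cdot(f'-f)\Big|-cR_x\lesssim v_x^{b-2}k_x^2+|h|_x|B\xi|_x.
\]
Finally $\sum_x|h|_x|B\xi|_x\le\lambda^{-1}\|B^t\eta\|_2\|B\xi\|_2$. Taking the infimum over $f'$ completes the proof of \eqref{taylor}.

\step6 Proof of \eqref{env2}. The right-hand side of \eqref{taylor} is $O(\|B\|_{L^\infty}^2)$. So $F^+$ is differentiable with derivative $\eta\otimes\xi$. By \eqref{env1} and \eqref{uv} this derivative is bounded on the convex set $\Omega$, and hence $F^+$ is admissible.

Write $y\sim z$ if $Q_y$ meets $B_{\sqrt d}(z)$, and let $\bar u_z=\max_{y\sim z}u_y$ and $\bar v_z=\max_{y\sim z}v_y$. Then $\int_{B_{\sqrt d}(z)}|\eta||\xi|\lesssim\bar u_z\bar v_z$. Since $\frac qK+\frac qb=1$,
\begin{equation}\label{young}
\sum_z(\bar u_z\bar v_z)^q\le\sum_z(\bar u_z^K+\bar v_z^b)\lesssim\|u\|_K^K+\|v\|_b^b.
\end{equation}
With \eqref{uv}, this settles the derivative form.

For the oscillation let $B$ be supported in $B_{\sqrt d}(z)$. The arguments of $S_A$ and $T_A^*$ in \eqref{Yh} are supported in the same ball. Their $L^2$-norms are $\lesssim\|B\xi\|_2\lesssim\bar u_z/\omega_z$ and $\lesssim\|B^t\eta\|_2\lesssim\omega_z\bar v_z$, respectively. Hence, uniformly in $A'$,
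\[
y_x\lesssim\bar u_z\sum_{x'\sim z}G_{xx'},\qquad k_x\lesssim\bar v_z\sum_{x'\sim z}G_{x'x}.
\]
By Young's inequality and $G\le2\kappa$, the sum in \eqref{taylor} is then bounded by a multiple of
\[
\mathcal E_z=\kappa^{K+b-2}\sum_x\sum_{x'\sim z}\Big(G_{xx'}^2(u_x^K+\bar u_z^K)+G_{x'x}^2(v_x^b+\bar v_z^b)\Big).
\]
Lemma \ref{hs} gives $\sum_z\mathcal E_z\lesssim\kappa^{K+b}(\|u\|_K^K+\|v\|_b^b)$. By \eqref{taylor} and Step 2,
\[
\osc_zF^+\lesssim\bar u_z\bar v_z+\min\{1,\mathcal E_z\}.
\]
Since $\min\{1,\mathcal E_z\}^q\le\mathcal E_z$, the claim follows from \eqref{young} and \eqref{uv}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conc}]
Let $\tau=p^{1/s}$, and note that $p\le\tau^{q'}$. The claim is homogeneous in $g$ and invariant under multiplying $\omega$ by a constant. We may therefore normalize
\[
\en\Pi=\|g/\omega\|_b^b=\tau^{q'}.
\]
Since $\tau\cdot\tau^{q'/b}\cdot\tau^{q'/K}=\tau^{q'}$, we have to show $[F_g-\en{F_g}]_p\lesssim\tau^{q'}[\kappa^\mu]_p$. Note that $V=\kappa^b\tau^{q'}\le\kappa^\mu\tau^{q'}$.

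Let $F^+$ be the envelope of $F_g$ and $-F^-$ that of $F_{-g}=-F_g$. Put
\[
W=|F^+-\en{F^+}|+|F^--\en{F^-}|,\qquad D=F^+-F^-+2C_1V.
\]
By \eqref{env1},
\[
|F_g-\en{F_g}|\le W+\en\Pi+C_1V,\qquad0\le D\le W+2\en\Pi+2C_1V.
\]
By \eqref{env1} and \eqref{env2}, $\|\partial F^\pm\|_q^q\lesssim\kappa^{K+b}D$. Lemma \ref{lp} and Young's inequality now give
\[
[W]_p\le Cp+C\big[\tau\kappa^{(K+b)/q}D^{1/q}\big]_p\le\tfrac12[D]_p+C\tau^{q'}[\kappa^\mu]_p\le\tfrac12[W]_p+C\tau^{q'}[\kappa^\mu]_p.
\]
As $W$ is bounded, the first term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\mbox{}\step1 Choice of the weight. Let $L<\infty$, and define
\[
\theta=\big(M(x\mapsto|g|_x^{3/2})\big)^{2/3}.
\]
Then $\theta_x\ge|g|_x$, and $\|\theta\|_2\lesssim\|g\|_2$ by the maximal inequality. By the Coifman--Rochberg theorem \cite[Chapter 7]{D}, the power $\frac23$ of a maximal function is an $A_1$-weight with a constant $C_0(d)$.

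Take $K=K_*$, $\frac1b=\frac12-\frac1K$ and $\omega=\theta^{2/K}$. Lemma \ref{mey} gives $\kappa\lesssim1$. With $\Lambda=[|\xi_A|_0]_K$ we have $\|g/\omega\|_b^b\le\|\theta\|_2^2$ and, by stationarity, $\en{\|\omega\xi_A\|_K^K}=\Lambda^K\|\theta\|_2^2$. Proposition \ref{conc} yields
\begin{equation}\label{lin}
[F_g-\en{F_g}]_p\lesssim p^{1/s}\Lambda\|g\|_2.
\end{equation}

\step2 We show $\Lambda\lesssim1$ by the absorption argument of \cite{BO}; see also \cite{JO}. The energy estimate and stationarity give $\Lambda<\infty$ and $\en{|\xi_A|_0^2}\lesssim1$. Let $R\ge2\sqrt d$ be a constant to be chosen. If $L<4R$, the energy estimate gives $\Lambda\lesssim R^{d/2}$, and we are done.

Otherwise let $\mathcal M=[\|\xi_A-e\|_{L^2(B_R)}]_K$, and apply Lemma \ref{cac} to $\xi_A-e=-T_A(Ae)$ on $B_{2R}$. This ball is covered by $C(d)$ lattice translates of $B_R$, so for small $\ep$ the first term is absorbed by stationarity. The linear functionals in the lemma have test functions of bounded $L^2$-norm, supported in $B_{2R}$. Their expectations are thus $\lesssim R^{d/2}$, and \eqref{lin} with $p=K$ bounds their fluctuations by $C\Lambda$. Hence $\mathcal M\lesssim R^{d/2}+\Lambda$. By \eqref{hole},
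\begin{equation}\label{hole2}
|\xi_A|_0\lesssim1+R^{-\alpha/2}\|\xi_A\|_{L^2(B_R)}.
\end{equation}
So $\Lambda\le CR^{d/2}+CR^{-\alpha/2}\Lambda$, and a large $R$ gives $\Lambda\lesssim1$. This proves the theorem for $L<\infty$.

\step3 The massive equation in $\R^d$. Let $L=\infty$ and let $m>0$ be small. Replace $\nabla v$ by $(\nabla v,mv)$, $A$ by $\mathrm{diag}(A,1)$ and $e$ by $(e,0)$, and extend $g$ by zero. Then \eqref{coer} still holds, $T_A$ is defined by the same weak formulation, and \eqref{mass} is the corrector equation for $\xi_A=(\nabla\phi_m+e,m\phi_m)$.

The energy estimate with the weight $\exp(-cm|\cdot-x|)$ shows that \eqref{mass} has a unique solution with uniformly locally bounded energy, and that $\int_{B_{1/m}(x)}|\xi_A|^2\lesssim m^{-d}$. Thus $\sup_{A,x}|\xi_A|_x<\infty$, and $\en{|\xi_A|_0^2}\lesssim1$ by stationarity. Define $X_A(f)=X_A+S_Af$. By uniqueness, \eqref{res} holds for compactly supported $B$. The ingredients above remain valid, with constants independent of $m$, for the following reasons.
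\begin{itemize}
\item In Lemma \ref{cac}, Caccioppoli's inequality has the extra term $Cm^2|\bar v|^2$. It is controlled by the term $k=1$, applied to the last component of $w$.
\item In Lemma \ref{mey}, $\Gamma$ is the projection onto the fields $(\nabla v,mv)$. By scaling it is a Calder\'on--Zygmund operator uniformly in $m$. The proof of Lemma \ref{hs} is unchanged.
\item Lemma \ref{env} and Proposition \ref{conc} are needed only for the weight of Step 1. For it, $\kappa\lesssim1$ on $\Omega$ and $\omega\in\ell^K$, so $\Pi$ is bounded. We minimize over the reflexive space $\{\|\omega f\|_a<\infty\}$, to which $T_A$ and \eqref{res} extend by continuity. There $\|\omega X_A(f)\|_K<\infty$, so all sums converge. Only compactly supported $B$ are needed, and by \eqref{res} these do not change the set of pairs $X_A(f)$.
\item Inequality \eqref{hole2} holds if $m\le R^{-1-d/2}$. Indeed, the gradients of $\phi_m+e\cdot x$ and of its $A$-harmonic replacement in $B_R$ differ by at most $CRm\|m\phi_m\|_{L^2(B_R)}$ in $L^2$. Moreover, by Poincar\'e's inequality,
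\[
|m\phi_m|_0\lesssim R^{-d/2}\|m\phi_m\|_{L^2(B_R)}+Rm\|\nabla\phi_m\|_{L^2(B_R)}.
\]
\end{itemize}
Steps 1 and 2 therefore give $[F_g-\en{F_g}]_p\lesssim p^{1/s}\|g\|_2$ for $\phi_m$, uniformly for small $m$. As $m\to0$ these random variables converge weakly in $L^2(\Omega)$, and the bound passes to the limit.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

For $q$ close to $1$ we need a weight that decays faster than Lemma \ref{mey} allows. We obtain it from large-scale regularity, following the strategy of \cite{AL,GNO1}. Since \eqref{coer} on the torus need not imply coercivity in $\R^d$, we give the argument in full.

\step1 Choice of exponents. Lemma \ref{mey} with $\theta=1$ and duality show that $T_A$ is bounded for $\|\cdot\|_{b_*}$, where $\frac1{b_*}=\frac12-\frac1{K_*}$. By stationarity, $[|\xi_A|_0]_{b_*}\lesssim1$. For $\tilde q\in(1,2)$ let $K(\tilde q)=2\tilde q/(2-\tilde q)$. Fix $q_0\in(1,q)$ with $K(q_0)\le b_*$, and then exponents
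\[
2d/K(q_0)<\gamma<\gamma'<d.
\]

\step2 Improvement of decay. Let $\mathcal B$ be an orthonormal basis of $\R^{n\times d}$. We claim that for every $\Lambda_0$ there are a dyadic $\vartheta\le\frac14$, $\delta\in(0,1)$ and $N$ with the following property.

Let $|A|\le1$ on $B_1$, let \eqref{coer} hold on $H^1_0(B_1)$, and let $\bar A$ be a constant with $|\bar A|\le\Lambda_0$. Suppose that for every $e\in\mathcal B$ there is a gradient $\xi_e$ with $\nabla\cdot A^t\xi_e=0$, $\|\xi_e\|_{L^2(B_1)}\le\Lambda_0$ and
\[
\Big|\int\psi_k\,(\xi_e-e,\ A^t\xi_e-\bar A^te)\Big|\le\delta\qquad\text{for }k\le N.
\]
Then every $A$-harmonic $u\in H^1(B_1)$ satisfies $\int_{B_\vartheta}|\nabla u|^2\le\vartheta^{\gamma'}\int_{B_1}|\nabla u|^2$.

Suppose this fails, for a given $\vartheta$, with $\delta=1/N$ and every $N$. Normalize the counterexamples $u_N$ to have mean zero and $\int_{B_1}|\nabla u_N|^2=1$. Along a subsequence, $\bar A_N\to\bar A$, $u_N\rightharpoonup u$ in $H^1$, and in $L^2$
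\[
A_N\nabla u_N\rightharpoonup j,\qquad\xi_{e,N}\rightharpoonup e,\qquad A_N^t\xi_{e,N}\rightharpoonup\bar A^te.
\]
The div-curl lemma, applied to both sides of $\xi_{e,N}\cdot A_N\nabla u_N=A_N^t\xi_{e,N}\cdot\nabla u_N$, gives $j=\bar A\nabla u$. So $u$ is $\bar A$-harmonic.

Next write $\xi_{e,N}=e+\nabla\phi_{e,N}$ with $\phi_{e,N}\to0$ in $L^2$. For $\varphi\in C_c^\infty(B_1)$ insert $\varphi+\sum_e(e\cdot\nabla\varphi)\phi_{e,N}$ into \eqref{coer}. Its gradient is $\sum_e(e\cdot\nabla\varphi)\xi_{e,N}+o(1)$ in $L^2$. The div-curl lemma and lower semicontinuity then show that $\bar A$ satisfies \eqref{coer} on $H^1_0(B_1)$.

By constant-coefficient regularity, $\sup_{B_{1/2}}|\nabla u|\le C(d,n,\lambda,\Lambda_0)$. Caccioppoli's inequality and Rellich's theorem give
\[
\vartheta^{\gamma'}\le\limsup_N\int_{B_\vartheta}|\nabla u_N|^2\lesssim\vartheta^{-2}\int_{B_{2\vartheta}}|u-u(0)|^2\lesssim\vartheta^d.
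\]
This is impossible if $\vartheta$ was chosen small enough.

\step3 The minimal radius. Let $\mathbf X$ be the array of the pairs $X_A$ and $X_{A^t}$ for all $e\in\mathcal B$, and let $\bar{\mathbf X}=\en{L^{-d}\int\mathbf X}$. Then $|\bar{\mathbf X}|\lesssim1$, and the gradient components of $\bar{\mathbf X}$ are the vectors $e$. For $1\le R\le L/2$ put
\[
\mathcal F_R=\max_{k\le N}\Big|R^{-d}\int\psi_k(\cdot/R)(\mathbf X-\bar{\mathbf X})\Big|.
\]
Let $r_*$ be the smallest dyadic number $\ge1$ such that $\mathcal F_R\le\delta$ for all dyadic $R\in[r_*,L/2]$. Then $r_*\le L$.

Let $E_R$ be the sum of $R^{-d}\int_{B_R}|\nabla\phi|^2$ over all these correctors. By Lemma \ref{cac} there is $N_0$ such that $E_{R/2}\le\frac12E_R+C(1+\mathcal F_R^2)$ whenever $N\ge N_0$. For $R\ge L/4$ the energy estimate gives $E_R\lesssim1$. Iterating downwards,
\begin{equation}\label{energy}
\int_{B_R}|\mathbf X|^2\lesssim R^d\qquad\text{for all }R\ge r_*,
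\end{equation}
with a constant independent of $\delta\le1$ and $N\ge N_0$. This constant determines $\Lambda_0$, and we now fix $\vartheta$, $\delta$ and $N\ge N_0$ by Step 2. Iterating Step 2, we obtain for $r_*\le r\le R\le L/2$
\begin{equation}\label{decay}
\int_{B_r}|\nabla u|^2\lesssim\Big(\frac rR\Big)^{\gamma'}\int_{B_R}|\nabla u|^2\qquad\text{if }\nabla\cdot A\nabla u=0\text{ in }B_R.
\end{equation}
The construction is symmetric in $A$ and $A^t$, and the law of $A^t$ satisfies our assumptions. So what follows applies to $A^t$ as well.

\step4 For $R\ge1$ and $\omega_x=(1+|x|/R)^{-\gamma/2}$ we claim
\begin{equation}\label{kap}
\|\omega T_Af\|_2\lesssim(1+r_*/R)^{d/2}\|\omega f\|_2.
\end{equation}
Replacing $R$ by $\max\{R,r_*\}$ changes $\omega$ by a factor between $1$ and $(1+r_*/R)^{d/2}$. So we may assume $R\ge r_*$.

Let $D_0=B_R$ and $D_i=B_{2^iR}\setminus B_{2^{i-1}R}$. If $j\ge1$ and $D_j$ is not empty, then $2^{j-1}R/\sqrt d\le L/2$, and $T_A1_{D_j}f$ is the gradient of an $A$-harmonic function in the ball of this radius. By \eqref{decay} and the energy estimate,
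\[
\|1_{D_i}T_A1_{D_j}\|\lesssim\min\{1,2^{-(j-i)\gamma'/2}\}.
\]
Since $\omega\sim2^{-i\gamma/2}$ on $D_i$, the corresponding blocks of $\omega T_A\omega^{-1}$ have norm $\lesssim2^{-c|i-j|}$. Schur's test gives \eqref{kap}.

\step5 Let $\tilde q\in\{q_0,q\}$ and $\tilde\beta=d(1-1/\tilde q)$. If $\tilde q<2$, assume that $[|\xi_A|_0]_{K(\tilde q)}\lesssim1$ for all $e\in\mathcal B$, and likewise for $A^t$. We claim that there is $\bar\mu\ge1$ such that, for $g$ supported in $B_R$ with $\|g\|_2\le R^{-d/2}$,
\begin{equation}\label{loc}
[F_g-\en{F_g}]_p\lesssim p^{1/s}R^{-\tilde\beta}\,[1+r_*/R]_{\bar\mu p}^{\bar\mu}.
\end{equation}
For $\tilde q=2$ this follows from Theorem \ref{thm1}. For $\tilde q<2$ apply Proposition \ref{conc} with the exponents $\tilde q$, $a=b=2$ and $K=K(\tilde q)$, and with the weight of Step 4. We have $\|g/\omega\|_2\lesssim R^{-d/2}$, and $\|\omega\|_K\lesssim R^{d/K}$ because $\gamma K>2d$. Since $\frac d2-\frac dK=\tilde\beta$, the claim follows from \eqref{kap}.

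\step6 Under the assumption of Step 5 we claim that $[r_*]_p\lesssim p^\nu$ for all $p\ge2$, where $\nu=1/(s\tilde\beta)$.

The field $\en{\mathbf X}-\bar{\mathbf X}$ is $\Z^d$-periodic, has mean zero and is bounded in $L^2(Q_0)$. Its contribution to $\mathcal F_R$ is therefore $O(1/R)$. By \eqref{loc},
\[
[\mathcal F_R]_p\lesssim R^{-1}+p^{1/s}R^{-\tilde\beta}[1+r_*/R]_{\bar\mu p}^{\bar\mu}.
\]
Let $\mathcal R=\sup_{p\ge2}p^{-\nu}[r_*]_p\le L$, and let $\Theta\ge1$. For dyadic $R\in[2^\nu\Theta,L/2]$ choose $p=(R/\Theta)^{1/\nu}$. Then
\[
[\mathcal F_R]_p\lesssim\Theta^{-1}+\Theta^{-\tilde\beta}(1+\mathcal R/\Theta)^{\bar\mu}.
\]
Take $\Theta=C'(1+\mathcal R)^{\bar\mu/(\bar\mu+\tilde\beta)}$ with $C'$ so large that $[\mathcal F_R]_p\le\delta/3$. The event $r_*=2R$ forces $R\le L/2$ and $\mathcal F_R>\delta$. So Markov's inequality gives
\[
\Pb(r_*=2R)\le\exp\big(-(R/\Theta)^{1/\nu}\big)\qquad\text{for all dyadic }R\ge2^\nu\Theta.
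\]
Hence $\mathcal R\lesssim\Theta\lesssim(1+\mathcal R)^{\bar\mu/(\bar\mu+\tilde\beta)}$. The exponent is less than one, so $\mathcal R\lesssim1$.

\step7 Conclusion. By Step 1, the assumption of Step 5 holds for $\tilde q=q_0$. Step 6 and \eqref{energy} then bound every moment of $|\mathbf X|_0$. So the assumption also holds for $\tilde q=q$, and a second application of Step 6 proves (i).

By \eqref{hole} and \eqref{energy}, $\int_{B_{\sqrt d}}|\xi_A|^2\lesssim r_*^{d-\alpha}$; if $r_*>L/2$, apply \eqref{hole} from the radius $L/2$. This gives (ii). For (iii), apply \eqref{loc} to a multiple of $g=(0,L^{-d}e_0)$ with $R=\sqrt dL\ge r_*$. For (iv), note that by (i) the last factor in \eqref{loc} is bounded for $p\le R^{s\beta}$. Then use Markov's inequality with $p=(tR^\beta/C)^s$; the claim is trivial if this number is less than $2$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:pf3}

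\step1 A random amplitude. Let $U=(U_y)_{y\in Z}$ be i.i.d., with density $\frac12\exp(-|t|)$ if $s=1$ and standard Gaussian if $s=2$. The law of $U$ satisfies the Euclidean Poincar\'e inequality, respectively the Euclidean LSI, with a universal constant \cite{L}. Choose $\ell=C(\log L)^{1/s}$ such that $\Pb(\max_yU_y\le\ell)\ge\frac12$, and set
\[
\vartheta_y=\min\Big\{1,\ L^{-\beta}\Big(U_y-\max\big\{\ell,\max_{y'\ne y}U_{y'}\big\}\Big)_+\Big\}.
\]
At most one $\vartheta_y$ is nonzero. Hence $U\mapsto\vartheta$ is Lipschitz from $\ell^2$ to $\ell^1$ with constant $4L^{-\beta}$. Moreover $\Pb(\vartheta=0)\ge\frac12$ and
\[
\Pb(\vartheta_0=1)\ge\tfrac12\Pb(U_0\ge\ell+L^\beta)\ge L^{-C}\exp(-CL^{s\beta}).
\]

\step2 The ensembles. For the derivative form let $A=\mathrm{Id}+\sum_y\vartheta_y(A^*(\cdot-y)-\mathrm{Id})$. By the chain rule and H\"older's inequality,
\[
|\nabla_U\zeta|\le4L^{-\beta}\|\partial\zeta\|_1\le4\|\partial\zeta\|_q.
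\]
So the functional inequality is inherited from $U$.

For (SG$_q$) with oscillations, choose the cells independently given $U$. On $Q_z$ let $A=A^*(\cdot-y)$ with probability $\vartheta_y$, and $A=\mathrm{Id}$ with the remaining probability. By the Efron--Stein inequality, the conditional variance of $\zeta$ is at most $\en{\|\partial\zeta\|_2^2\,|\,U}\le\en{\|\partial\zeta\|_q^2\,|\,U}$. The conditional expectation is a polynomial in $\vartheta$ whose partial derivatives are bounded by $\en{\|\partial\zeta\|_1\,|\,U}$. Hence $|\nabla_U\en{\zeta\,|\,U}|\le4\en{\|\partial\zeta\|_q\,|\,U}$, and the Poincar\'e inequality for $U$ yields (SG$_q$).

Both ensembles are stationary and satisfy \eqref{lower}.

\step3 Consequences. For $A^*=\lambda\mathrm{Id}$, at least one of the two events in \eqref{lower} makes $e\cdot A_{hom}e$ deviate from its mean by $(1-\lambda)/2$ or more. This proves the part of (a) concerning (iii).

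Next we use the example of Meyers \cite{Me} as a neutral inclusion \cite[Chapter 7]{Mi}. Let $\sigma\in[\lambda,1)$ solve $\sigma(\sigma+d-2)=\lambda(d-1)$. With $\hat x=x/|x|$ put
\[
A^*=\hat x\otimes\hat x+\lambda(\mathrm{Id}-\hat x\otimes\hat x)\ \text{ in }B_{L/2},\qquad A^*=\sigma\,\mathrm{Id}\ \text{ elsewhere}.
\]
The function $(2|x|/L)^{\sigma-1}e\cdot x$ is $A^*$-harmonic in $B_{L/2}$. On $\partial B_{L/2}$ it equals $e\cdot x$ and has normal flux $\sigma e\cdot\hat x$. So it coincides with $\phi+e\cdot x$ in this ball, and
\[
\int_{B_r}|\nabla\phi+e|^2\sim r^d(L/r)^{2(1-\sigma)}\qquad\text{for }r\le L/2.
\]
On the event $A=A^*$, any radius as in Theorem \ref{thm2}(i) must therefore be $\gtrsim L$. With \eqref{lower} this completes (a). For $d=2$ we have $\sigma=\sqrt\lambda$ and $2(1-\sigma)=d-\alpha$, which gives (b). For $q=1$ we have $\beta=0$, so the $p$-th moment in (c) is at least $c^pL^{2p(1-\sigma)-C}$. This is unbounded for large $p$.

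Finally, translate the ensemble by a vector in $Q_0$. The construction of Step 2 shows that (SG$_1$) persists, with a constant depending only on $d$. Since $A=\mathrm{Id}$ with probability at least $\frac12$, the translated ensemble satisfies
\[
\en{(\zeta-\zeta(\mathrm{Id}))^2}\le3\en{(\zeta-\en\zeta)^2}\lesssim\en{\|\partial\zeta\|_1^2}.
\]
Averaging over the translation gives an ensemble that is invariant under all shifts and satisfies (SG$_1$). The lower bound on the moments is unaffected. \qed

\section{Proof of the $L^p$-version of the functional inequalities}\label{sec:lp}

\begin{proof}[Proof of Lemma \ref{lp}]
We may assume $\en\zeta=0$ and $H>0$. Put $\mathcal G=[\|\partial\zeta\|_q]_p$ and $\tilde\zeta=(\zeta^2+p^2H^2)^{1/2}$. Linearizing (LSI$_q$) around a constant gives (SG$_q$). So in both cases $[\tilde\zeta]_2\lesssim\mathcal G+pH$.

A change of $A$ in $B_{\sqrt d}(z)$ increases $\tilde\zeta$ at most by the factor $1+1/p$. Hence, for $2\le r\le p$ and both notions of sensitivity, $\partial_z\tilde\zeta^{r/2}\le r\tilde\zeta^{r/2-1}\partial_z\zeta$. By H\"older's inequality,
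\[
\en{\|\partial\tilde\zeta^{r/2}\|_q^2}\le r^2[\tilde\zeta]_r^{r-2}\mathcal G^2.
\]

Under (SG$_q$) this gives $[\tilde\zeta]_r^r\le[\tilde\zeta]_{r/2}^r+\rho^{-1}r^2[\tilde\zeta]_r^{r-2}\mathcal G^2$, and thus $[\tilde\zeta]_r^2\le[\tilde\zeta]_{r/2}^2+\rho^{-1}r^2\mathcal G^2$. We iterate with $r=p,p/2,\dots$ and obtain $[\tilde\zeta]_p^2\le[\tilde\zeta]_2^2+Cp^2\mathcal G^2$.

Under (LSI$_q$),
\[
\frac{d}{dr}[\tilde\zeta]_r^2=\frac2{r^2}[\tilde\zeta]_r^{2-r}\Big(\en{\tilde\zeta^r\log\tilde\zeta^r}-\en{\tilde\zeta^r}\log\en{\tilde\zeta^r}\Big)\le\frac2\rho\mathcal G^2.
\]
Integration gives $[\tilde\zeta]_p^2\le[\tilde\zeta]_2^2+Cp\,\mathcal G^2$. Since $|\zeta|\le\tilde\zeta$, the lemma follows.
\end{proof}

\end{document}
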